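\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{unpinched}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ej}[lemma]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathcal{K}}
\def\tk{\tilde{\K}}
\def\pe{\mathcal{P}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Homology circle presentations and locally indicable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barreto and Minian stated that a group with a homology circle presentation is locally indicable if all relators but one have concatenable minima. We give a short argument with no iterated rewriting and no cancellation lemma. It is unconditional when the last relator is unpinched. For the full statement it needs the strong form of Whitehead's conjecture announced in December 2026. We also show that the original argument has a gap, and that the assertion on which it rests implies the local indicability of all LOT groups.
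\end{abstract}

\maketitle

\section{Introduction}

A group is called locally indicable if every nontrivial finitely generated subgroup of it maps onto $\Z$. Higman isolated the property in his study of group rings \cite{hig}, and Brodskii \cite{br} and Howie \cite{h82} established it for torsion-free one-relator groups. It is also a standard route to asphericity for $2$-complexes with vanishing second homology, such as those given by labelled oriented trees (LOTs) \cite{h85}.

Howie treated certain two-relator presentations with the homology of a circle in \cite[Theorem 6.2]{h85}. Barreto and Minian \cite[Theorems 2.5 and 2.9]{bm} extended his statement to any number of relators, asking that the multisets of minima of all but one be concatenable (Definition \ref{conc}). For presentations in which every relator is constrained, see also \cite{bm2}. The proof in \cite{bm} passes to the infinite cyclic cover and repeatedly rewrites the lifts of the last relator. An Euler characteristic estimate shows that the process stabilizes, and a cancellation lemma is used to conclude that certain finite complexes are reducible.

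That last step fails. The cancellation lemma is false as stated, and the lowest edges of a rewritten relator can cancel modulo its other lifts (Example \ref{gap}). We call the relator \emph{pinched} when this happens. The gap is substantial: by Proposition \ref{retract}, every LOT group is a retract of the fundamental group of one of these finite complexes. Completing that proof would therefore settle the local indicability of LOT groups, which \cite{bm} records as open. Our numbering and comments refer to the arXiv version of \cite{bm}; we have not compared it with the journal version.

A solution of the LOT problem has since been announced. As we read it, \cite[Corollary B]{w} gives the following strong form of Whitehead's conjecture.
\begin{itemize}
\item[(W)] \emph{Every connected subcomplex of a contractible $2$-complex has locally indicable fundamental group.}
\end{itemize}
We have seen only the deduction of that corollary, and not the theorem behind it or its proof, so we carry (W) as a named hypothesis.

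\begin{thmA}
Assume \textup{(W)}. Let $\pe=\langle a_1,\ldots,a_{k+2}\mid r_1,\ldots,r_k,s\rangle$ present a group $G$ with $H_1(G)=\Z$, and let $\varphi:G\to\Z$ be onto. If $m_\varphi(r_1),\ldots,m_\varphi(r_k)$ are concatenable, then $G$ is locally indicable.
\end{thmA}

This is the weighted statement \cite[Theorem 2.9]{bm}. The main theorem of that paper is the case in which every generator has weight $1$.

\begin{thmB}
If $s$ is not pinched, the conclusion of Theorem \ref{main} holds without assuming \textup{(W)}.
\end{thmB}

\emph{This falls short of a proof at full strength from classical tools.} The statement (W) is far deeper than anything else used here, and in the pinched case it does essential work. Proposition \ref{retract} shows that any proof which establishes local indicability for the finite pieces of the cover must solve the LOT problem. It does not show that the theorem itself requires this.

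Theorem \ref{main} is not a direct instance of (W), since no contractible complex containing the presentation complex is given. Our contribution is to embed covers of the finite pieces in contractible complexes. For this we measure the height of $s$ in a largest locally indicable quotient, where all pinching has already taken place. The infinite cyclic cover and its collapses are those of \cite{h85,bm}, and the homological facts in Lemma \ref{homology} are due to Adams \cite{ad} and Milnor \cite{mi}. Passing to a largest locally indicable quotient is an idea from Howie's short proof of Brodskii's theorem \cite{h00}.

\section{Main results}

The class of locally indicable groups contains the free groups and is closed under subgroups, extensions, free products, Cartesian products and direct limits. For the last of these, note that finitely many relations suffice to show that a finitely generated subgroup has finite abelianization. The integral group ring of a locally indicable group has no zero divisors \cite{hig}. We need one further classical result.

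\begin{thm}[Howie \cite{h81}, {\cite[Theorem 4.2]{h82}}]\label{howie}
Let $L$ be locally indicable, and let $u\in L*\langle y\rangle$ be neither a proper power nor conjugate into $L$. Then $L'=(L*\langle y\rangle)/\nc{u}$ is locally indicable and $L\to L'$ is injective.
\end{thm}

In this situation the Fox derivative $\partial u/\partial y\in\Z L'$ is nonzero (compare \cite[Corollary 3.3]{li}). Indeed, $\nc u$ acts freely on the Bass--Serre tree of $L*\langle y\rangle$, viewed as an HNN extension of $L$. So the quotient graph has nonzero first homology, which is generated by the translates of the cycle $\partial u/\partial y$.

Let $\pe=\langle a_1,\ldots,a_{k+2}\mid r_1,\ldots,r_k,s\rangle$ present $G$, and let $\varphi:G\to\Z$ be onto. After inverting some generators we have $\varphi(a_i)\ge0$. Let $\K$ be the presentation complex and $\tk$ the cover determined by $\varphi$. Its vertices are the integers, and the edge $a_{i,j}$ runs from $j$ to $j+\varphi(a_i)$. Write $R_{i,j}$ for the lift of the cell $r_i$ whose least vertex is $j$.

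\begin{definition}[\cite{bm}]\label{conc}
The \emph{multiset of minima} $m_\varphi(r_i)$ has one copy of $a_l$ for each time the boundary of $R_{i,0}$ crosses $a_{l,0}$, in either direction. These multisets are \emph{concatenable} if the generators and the $r_i$ can be numbered so that each $a_i$ with $i\le k$ occurs exactly once in $m_\varphi(r_i)$ and does not occur in $m_\varphi(r_l)$ for $l<i$.
\end{definition}

For the rest of this section, $H_1(G)=\Z$ and such a numbering is fixed.

\begin{thm}\label{main}
If \textup{(W)} holds, then $G$ is locally indicable.
\end{thm}

Let $X$ be $\tk$ with the lifts of the cell $s$ removed, and let $X_n$ be its full subcomplex on the vertices $\ge-n$. Choose a word $t$ with $\varphi(t)=1$ whose positive letters precede its negative ones. The lifts of $t$ show that every $X_n$ is connected. Regard $A=\pi_1(X,0)$ as a normal subgroup of $\langle a_1,\ldots,a_{k+2}\mid r_1,\ldots,r_k\rangle$. Let $A_0$ be the image of $\pi_1(X_0,0)$ in $A$, and put
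\[
A_n=t^{-n}A_0t^{n},\qquad s_n=t^{-n}st^{n}\qquad(n\in\Z).
\]
Then $\ker\varphi=A/\nc{s_n:n\in\Z}$. Conjugation by $t$ shifts the indices, so $\ker\varphi$ is a direct limit of groups isomorphic to
\[
\Omega_q=A/\nc{s_1,\ldots,s_q}\qquad(q\geq1).
\]
It therefore suffices to prove that each $\Omega_q$ is locally indicable. We are free to replace $s$ by a conjugate.

\begin{lemma}\label{filtration}
The group $A$ is locally free. There are elements $y_n=t^{-n}y_0t^n$ with $A_n=A_{n-1}*\langle y_n\rangle$. Hence $A=A_n*F(y_{n+1},y_{n+2},\ldots)$ for every $n$.
\end{lemma}

\begin{proof}
In a finite subcomplex of $X$, take the cell $R_{i,j}$ with $j$ least and then $i$ greatest. The edge $a_{i,j}$ is a free face of it. So finite subcomplexes collapse to graphs, and $A$ is a direct limit of free groups. Such a limit is locally free, because free groups of finite rank are Hopfian.

In $X_0$, collapse $R_{k,0},\ldots,R_{1,0}$ in this order across $a_{k,0},\ldots,a_{1,0}$. What remains is connected and consists of $X_{-1}$, one more vertex and two more edges. Thus $\pi_1(X_0)=\pi_1(X_{-1})*\Z$. The rest follows by translation, since $X=\bigcup X_n$.
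\end{proof}

Let $J_n$ be the smallest normal subgroup of $A$ that contains all $s_j$ with $j\le n$ and has locally indicable quotient. Then $J_n\subset J_{n+1}=t^{-1}J_nt$.

\begin{lemma}\label{homology}
Modulo $J_{-1}$, the element $s$ is not a proper power, and there is a least $m$ such that $s$ is conjugate into $A_m$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be a field. Since $\chi(\K)=0$ and $H_1(\K)=\Z$, we have $H_2(\K;\Bbbk)=0$. Then $H_2(\tk;\Bbbk)=0$ too: a nonzero $2$-cycle, divided by the largest possible power of $t-1$, would project to a nonzero cycle of $\K$. Hence $H_2(-;\Bbbk)$ vanishes on every subcomplex of $\tk$.

Let $Y$ be the union of $X$ and the cells $s_j$ with $j<0$. As $H_2(Y;\mathbb F_p)=0$ for every prime $p$, the group $H_1(Y)$ is torsion-free, so $J_{-1}$ dies in it. Adding the cell $s_0$ creates no $2$-cycle, so $s$ is nonzero in every $H_1(Y;\mathbb F_p)$. This proves the first assertion.

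The chain modules of $\tk$ over $\Q[t^{\pm1}]$ have ranks $1$, $k+2$ and $k+1$. Since $H_2$ vanishes and $H_0$ is torsion, $H_1(\tk;\Q)$ is a finitely generated torsion module, and so has finite dimension over $\Q$. Let $\varepsilon_j:A\to\Z$ send $y_j$ to $1$ and kill $A_{j-1}$ and the $y_i$ with $i>j$. Then $\varepsilon_j(s_i)=\varepsilon_{j-i}(s)$. If every $\varepsilon_j(s)$ were zero, the $\varepsilon_j$ would be infinitely many independent classes in $H^1(\tk;\Q)$. So there is a largest $d$ with $\varepsilon_d(s)\ne0$. Now $\varepsilon_d$ kills the $s_i$ with $i<0$, hence $J_{-1}$, and it kills $A_{d-1}$. It does not kill $s$, so $s$ is not conjugate into $A_{d-1}$ modulo $J_{-1}$.
\end{proof}

Write $F=F(y_1,y_2,\ldots)$, so that $A=A_0*F$.

\begin{definition}\label{triang}
Let $L$ be a locally indicable group. A list $w_1,\ldots,w_q$ in $L*F$ is \emph{triangular over $L$} if for each $i$ the following hold modulo $\nc{w_1,\ldots,w_{i-1}}$:
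\begin{itemize}
\item[(a)] $w_i$ is conjugate to some $u_i\in L*F(y_1,\ldots,y_i)$;
\item[(b)] $w_i$ is neither a proper power nor conjugate into $L*F(y_1,\ldots,y_{i-1})$.
\end{itemize}
\end{definition}

For such a list put $L_0=L$ and $L_i=(L_{i-1}*\langle y_i\rangle)/\nc{u_i}$. By Theorem \ref{howie} and induction, $L_0\le L_1\le\cdots\le L_q$ are locally indicable, and so is
\begin{equation}\label{lambda}
\Lambda=(L*F)/\nc{w_1,\ldots,w_q}=L_q*F(y_{q+1},y_{q+2},\ldots).
\end{equation}
The next lemma is the only place where (W) is used.

\begin{lemma}\label{lift}
Assume \textup{(W)}. Let $E$ be a free group and $E\to L$ a surjection onto a locally indicable group. If the image of a list $w_1,\ldots,w_q\in E*F$ is triangular over $L$, then $(E*F)/\nc{w_1,\ldots,w_q}$ is locally indicable.
\end{lemma}

\begin{proof}
Let $Y$ be the presentation complex of this group, and let $\hat Y$ be its cover with deck group $\Lambda$. By \eqref{lambda} it suffices to show that $\pi_1(\hat Y)$ is locally indicable. By (W) it suffices to embed $\hat Y$ in a contractible $2$-complex.

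The preimage in $\hat Y$ of the rose of $E$ is a disjoint union of graphs. Make each of them contractible by attaching discs along a free basis, and let $Z\supset\hat Y$ be the result. The subgroup $\pi_1(\hat Y)$ is the normal closure of $\ker(E\to L)$ in $\pi_1(Y)$, so $Z$ is simply connected. Computing relative to the capped graphs, $H_2(Z)$ is the module of $\Z\Lambda$-linear relations among the rows of the matrix $(\partial w_i/\partial y_j)$.

By (a), invertible row operations turn this matrix into $(\partial u_i/\partial y_j)$. The new matrix is triangular, and its diagonal entries are nonzero in $\Z L_i\subset\Z\Lambda$. Since $\Z\Lambda$ has no zero divisors, $H_2(Z)=0$. Thus $Z$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conjugating $s$ by a power of $t$, we may assume that $m=0$ in Lemma \ref{homology}. By translation, the following holds for every $n$.
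\begin{itemize}
\item[$(*)$] Modulo $J_{n-1}$, the element $s_n$ is conjugate to some $u_n\in A_n$, is not conjugate into $A_{n-1}$, and is not a proper power.
\end{itemize}
Let $L=A_0/(A_0\cap J_0)$, which is locally indicable, and let $J=\nc{A_0\cap J_0}\subset J_0$. Then $A/J=L*F$ is locally indicable too.

We claim that $J=J_0$. For $n$ sufficiently negative, $s_n$ lies in $A_0\cap J_0\subset J$. Suppose that $n\le0$ and that $J$ contains all $s_j$ with $j<n$. Then $J_{n-1}\subset J$ by minimality. Since $u_n\in A_0\cap J_0\subset J$, it follows from $(*)$ that $s_n\in J$. By induction $J$ contains all $s_n$ with $n\le0$, which proves the claim.

So $A/J_0=L*F$, and by $(*)$ the one-term list $s_1$ is triangular over $L$. By \eqref{lambda} the group $A/\nc{J_0,s_1}$ is locally indicable, that is, $J_1=\nc{J_0,s_1}$. Translating, we get $J_{i-1}=\nc{J_0,s_1,\ldots,s_{i-1}}$ for every $i\ge1$. Now $(*)$ says exactly that $s_1,\ldots,s_q$ is triangular over $L$.

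Let $E$ be a finitely generated subgroup of $A_0$. It is free by Lemma \ref{filtration}. If $E$ is large enough, then $s_1,\ldots,s_q$ lie in $E*F$ and are triangular over the image of $E$ in $L$. Indeed, (a) involves only finitely many elements of $L$, and (b) passes to subgroups. By Lemma \ref{lift}, $(E*F)/\nc{s_1,\ldots,s_q}$ is locally indicable. So is the direct limit $\Omega_q$ of these groups.
\end{proof}

\subsection*{Unpinched relators}

By Lemma \ref{homology} there is a least $n$ such that $s$ is conjugate into $A_n$ in $A$ itself. After a conjugation we may assume that $n=0$ and $s\in A_0$.

\begin{definition}
With this normalization, $s$ is \emph{pinched} if it becomes conjugate into $A_{-1}$ modulo $\nc{s_j:j<0}$.
\end{definition}

There is a simple test. Write $s$ as a cyclically reduced word in $A_{-1}*\langle y_0\rangle$. The $s_j$ with $j<0$ lie in $A_{-1}$. So $s$ can be pinched only if $y_0$ has exponent sum zero in this word, and some cyclic subword $y_0^{\pm1}hy_0^{\mp1}$ has $h\in A_{-1}$ trivial in $G$.

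\begin{thm}\label{unpinched}
If $s$ is not pinched, then $G$ is locally indicable.
\end{thm}

\begin{proof}
We have $s_i\in A_i$. Modulo $s_1,\ldots,s_{i-1}$, this element is not conjugate into $A_{i-1}$ by hypothesis, and it is not a proper power by Lemma \ref{homology}. So $s_1,\ldots,s_q$ is triangular over the locally free group $A_0$, and $\Omega_q$ is locally indicable by \eqref{lambda}.
\end{proof}

\begin{ej}\label{gap}
Give all generators weight $1$ in
\[
\langle t,b,c\mid b^{-1}cbt^{-1}c^{-1}tct^{-1},\ bt^{-1}\rangle .
\]
The group is $\Z$, and the first relator has minima $\{b,c,c,t\}$, so our hypotheses hold. With $s=bt^{-1}$ and $y_0=ct^{-1}$, the first relator reads
\[
s=y_0\,s_{-1}\,y_0^{-1}\,y_{-1}.
\]
This word is cyclically reduced in $A_{-1}*\langle y_0\rangle$, so no rewriting moves $s$ off the vertex $0$. Modulo $s_{-1}$, however, it equals $y_{-1}\in A_{-1}$. Thus $s$ is pinched, and its lowest edges are not properly involved, contrary to what is claimed in \cite{bm}.

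That claim is deduced from \cite[Lemma 2.7]{bm}, which says that no cyclically reduced word has a factorization of a certain form. The word
\[
a(bc^{-1})a^{-1}\cdot b(ac^{-1})b^{-1}
\]
has one: in the notation of that lemma, take $r=1$, $w_0=a$, $S_0=bc^{-1}$, $w_1=b$ and $S_1=ac^{-1}$.
\end{ej}

\section{Applications to labelled oriented trees}

A LOT is an oriented tree $\Gamma$ in which every edge carries a vertex as its label. The group $G(\Gamma)$ is generated by the vertices, and an edge $x\xrightarrow{\lambda}x'$ imposes the relation $\lambda^{-1}x=x'\lambda^{-1}$. When all weights are $1$, this relation has minima $\{\lambda,x\}$.

The proof of \cite[Theorem 2.5]{bm} asserts that $\pi_1(Y)$ is locally indicable for subcomplexes $Y\subset\tk$ of the following kind. They consist of the full subcomplex of $X$ on the vertices $0,\ldots,N$, together with the lifts of $s$ whose least vertex lies in $\{0,\ldots,q\}$. Here $q$ is arbitrary and $N$ is large. The next result does not use (W).

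\begin{prop}\label{retract}
For every LOT $\Gamma$ there is a presentation of $\Z$, satisfying the hypotheses of \cite[Theorem 2.5]{bm}, such that $G(\Gamma)$ is a retract of $\pi_1(Y)$ whenever $q$ is large and $N\ge q+2$.
\end{prop}

\begin{proof}
Let $z_0,\ldots,z_n$ be the vertices of $\Gamma$. Working outwards from $z_0$, we can replace the relators of $G(\Gamma)$ by words $\rho_i=z_iw_iz_0^{-1}w_i^{-1}$ for $1\le i\le n$. Add a letter $z_{n+1}$ and put $\rho_{n+1}=z_{n+1}$. Setting $z_0=1$ turns each $\rho_i$ into $z_i$, so
\[
\langle t,z_0,\ldots,z_{n+1}\mid t^{-1}z_it=\rho_{i+1}\ (0\le i\le n),\ z_0\rangle
\]
presents $\Z$. Pass to the generators $t$ and $b_i=z_it$, all of weight $1$, and freely reduce each $\rho_i$. The relators become $t^{-1}b_i\rho_{i+1}^{-1}$ and $s=b_0t^{-1}$. They are cyclically reduced and have total exponent zero. The minima of the former are $\{t,b_i\}$, and these are concatenable.

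The group $\pi_1(Y)$ has generators $z_{i,j}=t^jz_it^{-j}$ for $0\le j<N$, and relations
\[
z_{i,j}=\rho_{i+1}(z_{0,j+1},\ldots,z_{n+1,j+1})\quad(i\le n,\ j\le N-2),
\qquad z_{0,j}=1\quad(j\le q).
\]
They give $z_{i+1,j}=z_{i,j-1}$ for $1\le j\le q$. If $q\ge n$, then $z_{i,q}=z_{0,q-i}=1$ for $i<n$. So $z_i\mapsto z_{i,q+1}$ defines a homomorphism $G(\Gamma)\to\pi_1(Y)$.

In the other direction, send $z_{i,j}$ to $1$ for $j\le q$, and send $z_{i,q+1+l}$ to $z_{i-l}$ for $l\ge0$. Here $z_h$ means $1$ unless $0\le h\le n$. The relations with $j<q$ are clearly preserved, and those with $j=q$ become relations of $G(\Gamma)$. Those with $j>q$ are preserved because $z_{0,j+1}$ is sent to $1$. This homomorphism is a left inverse of the first.
\end{proof}

The main application in \cite{bm} concerns LOTs for which the graph with edges $\{\lambda,x\}$ has at most one cycle. Under (W) all LOT groups are locally indicable, since attaching a disc along one generator makes a LOT complex contractible. Without (W), Theorem \ref{unpinched} gives that application whenever the relator of an edge on the cycle is unpinched. This can be checked by hand in the following case.

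\begin{ej}
The LOT of \cite[Example 3.2]{bm} has the edges
\begin{gather*}
v_1\xrightarrow{a}v_0,\quad v_1\xrightarrow{d}v_2,\quad v_0\xrightarrow{b}a,\quad d\xrightarrow{e}v_0,\\
v_1\xrightarrow{c}b,\quad v_1\xrightarrow{f}e,\quad c\xrightarrow{a}v_2,\quad v_2\xrightarrow{a}f.
\end{gather*}
Let $s=a^{-1}v_1av_0^{-1}$ come from the first edge. The minima of the other relators form a forest, so they are concatenable. One component of the forest is $\{b,v_0\}$, and the other contains the remaining vertices.

Take $t=v_1$ and $y_0=bt^{-1}$. Then $xt^{-1}\in A_{-1}$ for every $x$ in the large component, and $v_0t^{-1}\in y_0A_{-1}$. The fifth and seventh relations give
\[
s=(v_2a^{-1})(bc^{-1})(av_0^{-1})=h\,y_0\,h'\,y_0^{-1},\qquad h=v_2a^{-1},\quad h,h'\in A_{-1}.
\]
Send $a,d$ to one transposition of three letters, $v_0,v_2$ to a second, and all other vertices to the third. This respects the eight relations, so $h\ne1$ in $G(\Gamma)$. In that group $h'$ is conjugate to $h^{-1}$, so $h'\ne1$ as well. Hence $s$ is not pinched, and $G(\Gamma)$ is locally indicable by Theorem \ref{unpinched}.
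\end{ej}

\end{document}
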